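\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Products of characters with two nonprincipal constituents]{Products of characters with two nonprincipal constituents in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
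\subjclass{20C15, 20C33}

\begin{abstract}
We describe the finite groups, solvable or not, having a faithful irreducible character $\chi$ such that $\chi\overline\chi$ has exactly two distinct nonprincipal irreducible constituents. Leaving aside finitely many almost simple central quotients, both constituents have multiplicity one, with exactly three exceptions. These occur in degrees $10$, $14$ and $22$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\chi\in\Irr(G)$. We write $\eta(\chi)$ for the number of distinct nonprincipal irreducible constituents of $\chi\overline\chi$. Our other notation follows \cite{Is}.

For solvable $G$, Adan-Bante \cite{AB1} bounded the derived length of $G/\Ker(\chi)$ by a linear function of $\eta(\chi)$. In \cite{AB2} she treated faithful characters with $\eta(\chi)\le2$. Theorem B of that paper concerns $\eta(\chi)=2$. It says that $G$ has even order and derived length at most $18$, and that one of the two constituents has kernel ${\bf Z}(G)$. It also says that $\chi(1)$ is a prime power when both kernels are abelian, and that otherwise $\chi(1)\in\{10,14\}$ and the multiplicities are $1$ and $4$. When one kernel is abelian and noncentral, the multiplicity of the other constituent is left undetermined. As we recall it, work of Hendrixson and Lewis lowers $18$ to the optimal value $8$; see \cite{He}, which we were unable to consult and do not use.

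The results we know for nonsolvable groups prescribe the multiplicities in advance. Guralnick and Tiep \cite{GT} and Bannai, Navarro, Rizo and Tiep \cite{BNRT} classified the groups with $[\chi\overline\chi,\chi\overline\chi]=2$. The paper \cite{GT} also covers real characters with $[\chi\overline\chi,\chi\overline\chi]=3$ and $\chi(1)\ge5$. Magaard, Malle and Tiep \cite{MMT} studied irreducible symmetric and alternating squares for almost simple groups.

Here we remove the solvability hypothesis from the structure theorem of \cite{AB2}, and we assume nothing about the multiplicities. We write $2.S_4$ for the binary octahedral group.

\begin{thmA}
Let $G$ be any finite group, $Z={\bf Z}(G)$, and let $V$ afford a faithful character $\chi\in\Irr(G)$ of degree $d$. Assume that
\[
\chi\overline\chi=1_G+a\alpha+b\beta,
\]
where $\alpha,\beta\in\Irr(G)$ are distinct and nonprincipal and $a,b>0$. Choose the notation so that $K=\Ker(\alpha)$ has order at least $|\Ker(\beta)|$. Then $\Ker(\beta)=Z$ and one of the following holds.

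(i) $K=Z$ and $a=b=1$. There is an abelian chief factor $N/Z$ of order $d^2$, on which $G/N$ acts faithfully and symplectically with two orbits of nonzero vectors.

(ii) $K=Z$ and $a=b=1$. There is a chief factor $N/Z\cong S\times S$ with $S$ nonabelian simple. The group $G$ interchanges the factors of a decomposition $V=V_1\otimes V_2$, and the stabilizer of $V_i$ is irreducible on the traceless endomorphisms of $V_i$.

(iii) $K>Z$ is abelian and $a=b=1$. The group $G$ is monomial on $V$ with diagonal subgroup $K$, and $G/K$ is $2$-transitive on the $d$ coordinate lines.

(iv) $K$ is nonabelian, $(a,b)=(1,4)$ and $d=2p$. The group $G/Z\cong\F_p^2\rtimes H$ is sharply $2$-transitive, and $(p,H)$ is $(5,\SL_2(3))$, $(7,2.S_4)$ or $(11,\SL_2(5))$.

(v) $K=Z$ and $G/Z$ is almost simple. Unless its socle belongs to a fixed finite set of simple groups, $a=b=1$ and $\chi$ restricts on the layer of $G$ to an irreducible Weil character of $\Sp_n(5)$, $\Sp_n(7)$, $\SU_n(2)$ or $\SU_n(3)$.
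\end{thmA}

In particular, only finitely many groups $G/Z$ admit a multiplicity greater than one. All five cases occur, as do the three groups in (iv), and every $2$-transitive group occurs in (iii); see Subsection 3.4.

We do not determine the finite set in (v). It is not empty, by \cite[Table I]{GT}, and we do not know whether it contains an example with $ab>1$. For solvable groups this question does not arise, and the degrees can be listed.

\begin{thmB}
In Theorem A, assume that $G$ is solvable. Then $a=b=1$ unless $d\in\{10,14\}$. If $G$ is not as in case (iii), then
\[
d\in\{3,4,5,7,8,9,10,14,25,49,81\},
\]
and each of these degrees occurs for such a group.
\end{thmB}

The division into cases is by Clifford theory, as in \cite{AB2} and \cite{GT}. The main work is to control the multiplicities in (iii) and (v). For this we compare the action of a class sum of involutions on $V\otimes V$ with its action on $V\otimes V^*$. Theorem A depends on the classification of finite simple groups.

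\section{General results}

\subsection{Preliminaries}

\begin{hypo}\label{hyp}
$G,Z,V,\chi,d,\alpha,\beta,a,b$ are as in Theorem A. We regard $G$ as a group of unitary operators on $V$, so that $Z$ consists of the scalars in $G$.
\end{hypo}

This hypothesis is in force throughout. The conjugation action on $\End(V)$ affords $\chi\overline\chi$. If $N\trianglelefteq G$, the fixed algebra $\End(V)^N$ affords the sum of those terms of $\chi\overline\chi$ that have $N$ in their kernel. For a character $\gamma$ we put $r_\gamma(g)=\gamma(g)/\gamma(1)$.

\begin{lemma}\label{algebra}
Suppose that a finite group acts by automorphisms on a semisimple complex algebra $C$ with character $1+m\gamma$, where $\gamma\ne1$ is irreducible and $m\ge1$. Then $m=1$. Either $C$ is a full matrix algebra, or $C$ is commutative and its primitive idempotents are permuted $2$-transitively.
\end{lemma}

\begin{proof}
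The simple components of $C$ are permuted transitively. If there are several, some element $g$ fixes none of them. If there is one, the action comes from a nonlinear irreducible projective representation, whose character has a zero $g$ by Burnside's theorem. In both cases $g$ has trace $0$ on $C$. So $\gamma(g)=-1/m$ is an algebraic integer, and $m=1$. The center of $C$ is a submodule containing $1$, so it is $\C$ or $C$.
\end{proof}

Write $\chi^{(2)}(g)=\chi(g^2)$.

\begin{lemma}\label{parity}
Assume that $ab>1$. Then $\alpha$ and $\beta$ have Frobenius--Schur indicators $\epsilon_\alpha,\epsilon_\beta\in\{\pm1\}$, and $[\chi^{(2)},\chi^{(2)}]=1+a\epsilon_\alpha+b\epsilon_\beta$. The modules $S^2V$ and $\Lambda^2V$ have a common constituent. If $a=1$, then $\epsilon_\alpha=1$ and $b\ge4$.
\end{lemma}

\begin{proof}
Evaluating at a zero of $\chi$ gives $(a,b)=1$. Thus $a\ne b$, so $\alpha$ and $\beta$ are real. Averaging $(\chi\overline\chi)(g^2)$ gives the formula. Since $\chi^2$ and $\chi^{(2)}$ are the sum and the difference of the characters of $S^2V$ and $\Lambda^2V$,
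\[
4[S^2V,\Lambda^2V]=[\chi^2,\chi^2]-[\chi^{(2)},\chi^{(2)}]=a(a-\epsilon_\alpha)+b(b-\epsilon_\beta)>0.
\]
The real space of Hermitian operators affords $\chi\overline\chi$, so a real constituent of odd multiplicity has indicator $1$. If $a=1$, it follows that $4$ divides $b(b-\epsilon_\beta)$, which excludes $b=2$ and $b=3$.
\end{proof}

\subsection{Class sums}

We identify the vector spaces $\End(V\otimes V)$ and $\End(\End(V))$ by sending $X\otimes Y$ to the map $R\mapsto XRY$. This does not preserve products; products below are taken in $\End(V\otimes V)$. Let $z_1,z_\alpha,z_\beta$ be the isotypic projections of $\End(V)$, and let $\sigma$ be the flip of $V\otimes V$. Then $1=z_1+z_\alpha+z_\beta$ and $\sigma=dz_1$. For $X\in\End(V)$ put
\[
\Phi(X)=\frac1{|G|}\sum_{h\in G}X^h\otimes (X^h)^*\in\End_G(V\otimes V).
\]
For $g\in G$ this is a normalized class sum acting on $\End(V)$, so
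\begin{equation}\label{phi}
\Phi(g)=z_1+r_\alpha(g)z_\alpha+r_\beta(g)z_\beta .
\end{equation}
If $tZ$ is an involution of $G/Z$, then $t^*$ is a scalar multiple of $t$. Hence $\Phi(t)$ is also a multiple of a class sum acting on $V\otimes V$, and therefore
\begin{equation}\label{central}
\Phi(t)\text{ is central in }\End_G(V\otimes V).
\end{equation}

\begin{lemma}\label{sums}
(a) If a conjugacy class of $G/Z$ of size $c$ generates a subgroup whose preimage is irreducible, then $d\le c+1$.

(b) If $ab>1$, then the vectors $(1-r_\alpha(t),1-r_\beta(t))$, for $tZ$ an involution of $G/Z$, lie on one line through the origin.

(c) Let $a=b=1$ and let $X$ lie in the $\alpha$-component of $\End(V)$. Then $\Phi(X)$ acts on the $\alpha$- and $\beta$-components by scalars that differ by $\pm\tr(XX^*)/\alpha(1)$.
\end{lemma}

\begin{proof}
(a) The operator $R\mapsto\tr(g^*R)g$ has the same matrix entries as $g\otimes g^*$, rearranged (this is Choi's correspondence \cite{Ch}). By \eqref{phi}, the sums of these operators over normal subsets $Y$ of $G$ lie in a space of dimension $3$. The sum over $Y$ is positive semidefinite, and its image is the span of $Y$.

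Let $Y_j$ be the preimage of the set of products of at most $j$ elements of the class, with $Y_0=Z$. Nonzero operators with strictly increasing images are linearly independent. So $Y_j$ and $Y_{j+1}$ have the same span for some $j\le2$. This span is an irreducible algebra, whence $d^2\le(c+1)^2$.

(b) By Lemma \ref{parity}, $\sigma$ is not central in $\End_G(V\otimes V)$. So the central elements in $\langle z_1,z_\alpha,z_\beta\rangle$ form a proper subspace containing $1$. It meets $\langle z_\alpha,z_\beta\rangle$ in dimension at most one, and this intersection contains every $1-\Phi(t)$.

(c) Let $\{X_i\}$ be an orthonormal basis of the $\alpha$-component. By Schur's lemma, $\Phi(X)$ is $\tr(XX^*)/\alpha(1)$ times $\sum_iX_i\otimes X_i^*=z_\alpha\sigma$. Now $\End_G(V\otimes V)$ has basis $1,\sigma,z_\alpha$. Right multiplication by $\sigma$ is an involution preserving $\langle1,\sigma\rangle$, so $z_\alpha\sigma\equiv\pm z_\alpha$ modulo $\langle1,\sigma\rangle$.
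\end{proof}

\section{Theorem A}

\subsection{Normal subgroups}

We first recall some standard facts. Let $U=N/Z$ be an abelian chief factor with $N$ nonabelian. Then $\chi_N$ is homogeneous, commutation makes $U$ a symplectic space, and ${\bf C}_G(U)=N{\bf C}_G(N)$. The span of $N$ is a full matrix algebra $\bigoplus_{u\in U}\C u$, and $N$ acts on the lines $\C u$ by distinct linear characters.

\begin{lemma}\label{kernel}
$\Ker(\beta)=Z$.
\end{lemma}

\begin{proof}
For a noncentral normal subgroup $N$, Clifford's theorem gives $\End(V)^N\cong M_e(\C)^t$, where $te$ divides $d$ and $e<d$. Its dimension is at most $d^2/2$. The fixed algebras of $\Ker(\alpha)$ and $\Ker(\beta)$ have total dimension at least $d^2+1$. So one of the kernels is $Z$.
\end{proof}

\begin{proposition}\label{equal}
If $K=Z$, then (i) or (ii) of Theorem A holds, or $G/Z$ is almost simple.
\end{proposition}

\begin{proof}
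Let $N/Z$ be a chief factor. Then $N$ is irreducible. If $N/Z$ is abelian, each $G$-orbit on the lines $\C u$ spans an irreducible module, and these modules are distinct. Also ${\bf C}_G(N)=Z$. This gives (i).

Otherwise $N/Z\cong S^k$ with $S$ nonabelian simple. Then $N$ is a central product $N_1\cdots N_k$ and $V=V_1\otimes\dots\otimes V_k$. Expand $\End(V)=\bigotimes_i(\C\oplus\mathfrak{sl}(V_i))$, and let $W_j$ be the sum of the terms with $j$ traceless factors. The $W_j$ are $G$-invariant and have no common $N$-constituents, so $k\le2$. If $k=1$, then $G/Z$ is almost simple, as $N'$ is perfect and irreducible.

Let $k=2$. Then $W_1$ and $W_2$ are homogeneous. Hence $\mathfrak{sl}(V_1)=W_1^{N_2}$ is homogeneous for ${\bf N}_G(N_1)$, with the same multiplicity as $W_1$. This multiplicity is $1$ by Lemma \ref{algebra}. Choose $g_i\in N_i$ with trace $0$ on $V_i$. Then $g_1g_2$ has trace $1$ on $W_2$, so $W_2$ is irreducible too. This gives (ii).
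\end{proof}

\begin{proposition}\label{unequal}
If $K>Z$, then $a=1$. Either (iv) of Theorem A holds, or $G$ is monomial with diagonal subgroup $K$ and $G/K$ is $2$-transitive.
\end{proposition}

\begin{proof}
The algebra $C=\End(V)^K$ affords $1+a\alpha$, so $a=1$ by Lemma \ref{algebra}. Let $N/Z$ be a chief factor with $N\le K$. Then $\End(V)^N=C$ as well.

Suppose that $C$ is commutative. Then $V_N$ is a sum of at least two distinct irreducible modules $V_x$ of a common dimension $f$. The nonprincipal $N$-constituents of $\End(V)$ lie under $\beta$, so they have a common degree. By considering $\End(V_x)$ and $\operatorname{Hom}(V_x,V_y)$, we see that this degree divides $f^2-1$ and $f^2$. So it is $1$, and $N/Z$ is abelian. As $\chi_N$ is not homogeneous, $N$ is abelian and $f=1$. This is the monomial case.

Otherwise $V=V_1\otimes V_2$, where $C=\End(V_1)$ and $N$ spans $\End(V_2)$. Put $e=\dim V_1$ and $f=\dim V_2$. By Lemma \ref{algebra}, $\End(V_2)$ affords $1+\beta$. From $(1+\alpha)(1+\beta)=1+\alpha+b\beta$ we obtain
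\[
\alpha\beta=\alpha(1)\beta,\qquad b=e^2 .
\]
The group $G/K$ is not supersolvable, since a nontrivial cyclic normal subgroup would fix a nonscalar element of $C$.

The group $G/Z$ acts faithfully and irreducibly on $\mathfrak{sl}(V_2)$. If $N/Z$ is nonabelian, the classification of such groups in \cite{BNRT} shows that $G/Z$ is almost simple and that its socle is not of type $D_4$. Then the outer automorphism group of the socle is supersolvable, and so is $G/K$, a contradiction.

Thus $U=N/Z$ is a symplectic space of order $f^2$ over some $\F_p$, and $H=G/N$ acts faithfully on $U$ and transitively on its nonzero vectors. The Clifford correspondent of $\beta$ is a linear character of a vector stabilizer $G_u$. Hence $\alpha\beta=\alpha(1)\beta$ forces $G_u\le K$, so $|G:K|$ divides $f^2-1$. Both $e$ and $e^2-1$ divide $|G:K|$. Therefore $6$ divides $f^2-1$, and $p>3$.

By the symplectic form of Hering's theorem given in \cite{BNRT}, either $H$ contains a natural transitive subgroup $\Sp_{2m}(p^j)$, or $f=p$ and $(p,H)$ is as in (iv). The symplectic group is generated by elements fixing nonzero vectors. So in the first case it lies in $K/N$, and $G=KG_u=K$, which is absurd. In the second case $H$ has no irreducible character of degree at least $8$, so $e=2$. Since $|H|=p^2-1$, we have (iv).
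\end{proof}

\subsection{Monomial groups}

\begin{proposition}\label{monomial}
In the monomial case of Proposition \ref{unequal}, $b=1$.
\end{proposition}

We assume that $b>1$, so $b\ge4$ by Lemma \ref{parity}, and seek a contradiction. Let $\{e_x\}$ be a monomial basis, let $\theta_x$ be the character of $K$ on $e_x$, and put $\delta_{xy}=\theta_x\overline{\theta_y}$. The off-diagonal matrices afford $b\beta$.

Let $B\trianglelefteq G$ with $Z<B\le K$. The $\theta_x$ remain distinct on $B$, because $\End(V)^B=\End(V)^K$. For $x\ne y$ put
\[
D_B(x,y)=\{(x',y')\mid \delta_{x'y'}=\delta_{xy}\text{ on }B\}.
\]
In this set $x'$ determines $y'$. The corresponding matrix units span a homogeneous $B$-component. Its stabilizer is transitive on $D_B(x,y)$ and acts on the component with character $b\tau$, where $\tau$ is a Clifford correspondent of $\beta$. As $b\tau$ is induced from a linear character, $b\le\tau(1)$. Hence
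\begin{equation}\label{size}
16\le b^2\le b\tau(1)=|D_B(x,y)|\le d .
\end{equation}
Write $V\otimes V=\Delta\oplus\Sigma\oplus\Lambda^2V$, where $\Delta$ is spanned by the $e_x\otimes e_x$ and $\Sigma$ is the off-diagonal part of $S^2V$.

\begin{claim}
$|K:Z|$ is even.
\end{claim}

\begin{proof}
Otherwise, as $|G:K|$ is even, there is an involution $tZ$ outside $K/Z$. The average of $\Phi(k)$ over $k\in K$ is the projection onto $\Delta$. This projection, $1$ and $\sigma$ are independent, so they span $\langle z_1,z_\alpha,z_\beta\rangle$. Thus $\Phi(t)$ is scalar on each of $\Delta$, $\Sigma$ and $\Lambda^2V$.

Rescale $t$ so that $t^2=1$. If $t$ fixes $f$ coordinate lines and has trace $l$, then $|l|\le f<d$. Taking traces, the three scalars are
\[
\frac fd,\qquad \frac{l^2+d-2f}{d(d-1)},\qquad\frac{l^2-d}{d(d-1)} .
\]
The last is smaller than the other two. By \eqref{central}, $S^2V$ and $\Lambda^2V$ have no common constituent, contrary to Lemma \ref{parity}.
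\end{proof}

Fix a chief factor $A/Z$ of $2$-power order with $A\le K$. Each $\delta_{xy}$ has order $2$ on $A$. So $D_A(x,y)$ consists of both orientations of a set of disjoint edges.

\begin{claim}
$G/K$ is an affine $2$-transitive group.
\end{claim}

\begin{proof}
Suppose that $g\in G$ fixes $x$, $y$ and at most one more point. Let $\zeta_{xy}$ be the ratio of its eigenvalues on $e_x$ and $e_y$. The only pairs in $D_A(x,y)$ fixed by $g$ are $(x,y)$ and $(y,x)$, so $b\tau(g)=\zeta_{xy}+\overline{\zeta_{xy}}$. All algebraic conjugates of $\tau(g)$ have absolute value less than $1$. Thus $\tau(g)=0$ and $\zeta_{xy}^2=-1$.

Since $\zeta_{xy}\zeta_{yz}\zeta_{zx}=1$, no element fixes exactly three points. Nor can $g$ and $g^2$ both fix exactly two points. We now go through the socles of the almost simple $2$-transitive groups of degree $d\ge16$; see \cite[Chapter 7]{Ca}.

\emph{Degree $28$.} The size of $D_A(x,y)$ divides $28\cdot27$, so \eqref{size} forces it to be $28$. The set of restrictions $(\theta_x)_A$ is then closed under multiplication by every $\delta_{xy}$. So it is a coset of a $2$-group, which is impossible.

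\emph{Alternating groups.} These have elements with exactly three fixed points.

\emph{Groups of Lie rank one, $d\ne28$.} A two-point stabilizer is cyclic. Its elements that fix a third point form a subgroup of index $(r-1)/(2,r-1)$, $r-1$, $r-1$ or $(r-1)/2$ for $\PSL_2(r)$, $\operatorname{PSU}_3(r)$, ${}^2B_2(r)$ or ${}^2G_2(r)$ respectively. This index is at least $3$, so a generator and its square both fix exactly two points.

\emph{$\PSL_m(r)$ with $m\ge3$.} For $r\ge4$, take three Jordan blocks of sizes $1,1,m-2$ with distinct eigenvalues $c,c^{-1},1$. For $r=2$, take the identity on a $2$-space and a Singer cycle on a complement. These elements fix exactly three points. For $r=3$, the stabilizer of three noncollinear points fixes no fourth point. If $(x',y')\in D_A(x,y)$, then the stabilizer of $x,y,x'$ fixes $y'$. So $x'$ is on the line $xy$, and $|D_A(x,y)|\le4$.

\emph{$\Sp_{2m}(2)$ on the quadratic forms of type $\epsilon$.} Take the identity on a nondegenerate $2$-space, and on its perpendicular space take an element of $\operatorname{O}^\epsilon_{2m-2}(2)$ without nonzero fixed vectors. This element fixes exactly three forms of type $\epsilon$.

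\emph{Sporadic groups.} Elements of order $5$ in $M_{22}$ and of order $7$ in $M_{23}$ fix exactly two points. Elements of order $7$ in $M_{24}$ and $Co_3$, and suitable elements of order $6$ in $HS$, fix exactly three \cite{Atlas}.

Each case gives a contradiction.
\end{proof}

Identify the points with the regular normal subgroup $U=L/K$, written additively. Then $H=G/L$ is transitive on $U\setminus\{0\}$.

\begin{claim}
$U$ is a $2$-group, and $D_A(0,u)=\{(x,x+u)\mid x\in U\}$ for $u\ne0$.
\end{claim}

\begin{proof}
The rule $\{x,y\}\mapsto(\delta_{xy})_A$ extends to a nonzero homomorphism on the $\F_2G$-module of even subsets of $U$. If $|U|$ is odd, this module is irreducible, since $H$ is transitive on the nonprincipal characters of $U$. The homomorphism is then injective and $|D_A(x,y)|=2$, contrary to \eqref{size}.

So $U$ is a $2$-group, and it centralizes the chief factor $A/Z$. Thus $D_A(0,u)$ is invariant under translations.
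\end{proof}

Write $u\sim w$ if $\theta_0\theta_{u+w}=\theta_u\theta_w$. This relation is symmetric and $H$-invariant. The set $W(u)=\{w\mid u\sim w\}$ is the stabilizer of $\delta_{0u}$ in $U$, so it is a subgroup. For $u\ne0$ we have $|W(u)|=|D_K(0,u)|\ge16$.

The number $(d-1)(|W(u)|-1)$ of related ordered pairs of nonzero vectors is odd. Hence $u\sim u$ for some nonzero $u$, and so for all. This means that
\begin{equation}\label{squares}
\theta_x^2\text{ is independent of }x.
\end{equation}

\begin{claim}
$H$ is not solvable.
\end{claim}

\begin{proof}
Suppose it is. By \eqref{squares}, $K$ acts on $\Delta$ by scalars, so commutators on $\Delta$ define an $H$-invariant alternating form on $U$. In characteristic $2$, a solvable transitive linear group preserves a nondegenerate alternating form only on a space of order $4$ \cite[Theorem 2.2.1]{AB2}. So the form is zero.

Thus $\Delta_L$ is the sum of the $d$ distinct linear extensions of $\theta_0^2$. These form an affine space over $\Irr(U)$. A minimal normal subgroup of $H$ has odd order and fixes no nonprincipal character of $U$. It therefore fixes exactly one extension, which must be $G$-invariant.

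Hence $\Delta$ has a linear constituent $\mu$, and $\chi=\mu\overline\chi$. Restricting to $K$, we see that $\Delta$ affords $\mu(1+\alpha)$ and $\Sigma\oplus\Lambda^2V$ affords $b\mu\beta$. As $\Sigma$ and $\Lambda^2V$ have equal dimensions, they are isomorphic. So $\chi^{(2)}=\mu(1+\alpha)$ and $[\chi^{(2)},\chi^{(2)}]=2$. Lemma \ref{parity} gives $2\pm b$ instead.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monomial}]
For $u\sim w$, choose $t_u\in L$ above $u$ and put
\[
\psi(u,w)=\delta_{0w}(t_u^2)\in\{\pm1\}.
\]
This does not depend on $t_u$, because $\delta_{0w}$ is $u$-invariant and $\delta_{0w}^2=1$. So $\psi$ is $H$-invariant. Conjugating $t_u$ in $L$ gives $\psi(u,w)=\delta_{x,x+w}(t_u^2)$ for every $x$. Hence $\psi(u,\cdot)$ is a homomorphism on $W(u)$. Also $\psi(u,u)=1$, since $t_u$ commutes with its square.

It suffices to prove that $\psi(\cdot,w)$ is a homomorphism on $W(w)$ for $w\ne0$. Indeed, the stabilizer of $\delta_{0w}$ in $L$ is then abelian modulo $\Ker(\delta_{0w})$, so the induced character $\delta_{0w}^L$ is multiplicity-free. But this character is afforded by the matrix units indexed by $D_A(0,w)$, so it equals $b\tau_L$.

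By Hering's theorem \cite[Appendix 1]{Li}, $U=\F_r^m$ and $H$ contains a transitive subgroup $H_0$ of one of the following kinds: $\SL_m(r)$ with $m\ge3$, or $A_7<\SL_4(2)$, or $\Sp_m(r)'$, or $G_2(r)'$ with $m=6$.

Suppose first that $W(u)\subseteq\F_ru$. Then $W(u)=Fu$ for an additive subgroup $F$ of $\F_r$ that contains $1$ and is independent of $u$. Symmetry of $\sim$ shows that $F$ is closed under inverses. We use Hua's identity, as in \cite{Ma}: for nonzero $x,y\in F$ with $xy\ne1$,
\[
x^2y=x+\bigl(x^{-1}+(x+y^{-1})^{-1}\bigr)^{-1}\in F .
\]
So squaring permutes $F$, and $F$ is a field, of order $2^i\ge16$.

The polarization $\psi(u_1+u_2,w)\psi(u_1,w)\psi(u_2,w)=\delta_{0w}([t_{u_1},t_{u_2}])$ is an $\F_2$-trilinear form on $Fu$, invariant under $F^\times$. A generator $\xi$ of $F^\times$ has eigenvalues $\xi^{2^j+2^k+2^l}$ on $F\otimes_{\F_2}F\otimes_{\F_2}F$. None is $1$, because a positive multiple of $2^i-1$ has binary digit sum at least $i\ge4$. So the polarization is trivial, as required.

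Now suppose that $W(u)\not\subseteq\F_ru$. Let $\langle\ ,\ \rangle$ be the natural symplectic form for the last two kinds of $H_0$, and the zero form for the first two. We use two standard properties of the vector stabilizer $(H_0)_u$:
\begin{itemize}
\item it has no trivial $\F_2$-composition factor on $u^\perp/\F_ru$;
\item if $r>2$, its orbits outside $\F_ru$ are unions of cosets of $\F_ru$.
\end{itemize}
The second property, or $\psi(u,u)=1$ if $r=2$, shows that $W(u)$ contains $\F_ru$ and that the invariant homomorphism $\psi(u,\cdot)$ is trivial there. By the first, it is trivial on $W(u)\cap u^\perp$. Hence $\psi(u,w)=\varphi(\langle u,w\rangle)$, where $\varphi$ is a homomorphism on an additive subgroup of $\F_r$. By transitivity, $\varphi$ does not depend on $u$. So $\psi$ is again a homomorphism in its first variable.
\end{proof}

\subsection{Almost simple groups}

Assume now that $K=Z$ and that $G/Z$ is almost simple with socle $S$. The layer of $G$ is irreducible, and Lemma \ref{sums}(a) applies to every nontrivial class of $G/Z$. We may discard finitely many $S$. The use of parabolic subgroups to find small constituents of $\chi\overline\chi$ is in the spirit of \cite{MMT}.

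\begin{claim}
$S$ is not an alternating group of large degree.
\end{claim}

\begin{proof}
If $S=A_n$, the class of $3$-cycles gives $d\le n^3$. Spin degrees grow exponentially. By \cite{Ra}, for large $n$ the restriction of $\chi$ to $A_n$ is therefore that of a character $\chi^\lambda$ of $S_n$ with $n-3\le\lambda_1<n$. The square of such a character contains $\chi^{(n-1,1)}$, $\chi^{(n-2,2)}$ and $\chi^{(n-2,1,1)}$ \cite[\S4]{BK}. These are irreducible of distinct degrees on $A_n$, so $\eta(\chi)\ge3$.
\end{proof}

Let $S$ be of Lie type over $\F_q$. The layer is an image of the simply connected group $E$, and we inflate its characters to $E$. Let $R\cong\F_q$ be a highest root subgroup, or the center of a maximal unipotent subgroup in the twisted cases. Let $P^*={\bf N}_E(R)$ and $C={\bf C}_E(R)$. Then $P^*$ is parabolic, and $P^*=CT$ for a maximally split torus $T$. The group $P^*/C$ acts on $R$ by scalars and has order at least $(q-1)/2$.

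The projections of $V$ onto the weight spaces in a nontrivial $P^*$-orbit of characters of $R$ span a regular $P^*/C$-module. Thus
\begin{equation}\label{lambda}
\text{every }\lambda\in\Irr(P^*/C)\text{ occurs in }(\chi\overline\chi)_{P^*}.
\end{equation}
If $\lambda$ and $\lambda'$ lie under the same irreducible character of $E$, Mackey's formula gives $\lambda'=\lambda^w$ on $T$, for one of a fixed set of $(P^*,P^*)$-double coset representatives $w$ normalizing $T$. In particular, no $\lambda\ne1$ lies under a constituent of $1_{P^*}^E$.

\begin{claim}
$q$ is bounded.
\end{claim}

\begin{proof}
The number of double cosets is bounded by an absolute constant $c_0$; in a classical group, $P^*$ stabilizes a point, a line or a point--hyperplane flag. Diagonal automorphisms do not change the set of $\lambda$ under a given character. The inner-diagonal automorphisms have index at most $6\log_2q$ in $\operatorname{Aut}(S)$. So \eqref{lambda} gives $(q-1)/2\le1+12c_0\log_2q$.
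\end{proof}

It remains to consider a sequence of examples in which $q$ is fixed, $E$ is a linear, unitary, symplectic or spin group of fixed type, and the dimension $n$ of the natural module $M$ tends to infinity. Asymptotic notation refers to this sequence. Note that $|G/Z:S|=O(1)$. Let $\F_s$ be the field of $M$, so that $s=q^2$ in the unitary case and $s=q$ otherwise. We reserve the name \emph{Weil character} for unitary groups and for symplectic groups with $q$ odd.

Put $E_0=E$. Let $Q_i$ be the unipotent radical of the stabilizer in $E_i$ of a singular point (any point in the linear case). Let $E_{i+1}$ be the derived group of its Levi complement, with natural module $M_{i+1}$. Write $P$ for the point stabilizer in $E$, $Q=Q_0$ and $v=|E:P|$. We use the following known facts.

(F1) A nonprincipal irreducible character $\gamma$ of a quasisimple group of Lie type satisfies $|r_\gamma(g)|\le19/20$ at noncentral elements \cite{Gl}. So a noncentral element of prime order fixes a subspace of dimension at most $39\gamma(1)/40$.

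(F2) A nonprincipal irreducible character of $E$ that is not a Weil character has degree at least $(c-o(1))|M|$ for some $c>0$. One may take $c=1/8$ for $\Sp_n(3)$ and $c=1/18$ for $\SU_n(2)$. For $\SL_n(q)$, an irreducible character of degree $O(|M|)$ is a constituent of the permutation character on $M$. See \cite{TZ}.

(F3) An $E_{i+1}$-orbit of nonprincipal linear characters of $Q_i$ is an orbit of nonzero vectors in $M_{i+1}$ or its dual, or, for symplectic groups with $q$ even, an orbit in the affine space of quadratic forms polarizing to the symplectic form. Up to one point, it is the whole space or a level set of a nondegenerate quadratic or Hermitian function. By the usual Gauss sum estimate, it is asymptotically equidistributed among the cosets of any additive subgroup of bounded index.

(F4) $Q_i$ is nonabelian only when $E$ has Weil characters. Its nonlinear irreducible characters vanish off its center and extend to $Q_iE_{i+1}$. The extension restricts to a total Weil character $\omega$ of $E_{i+1}$, with $|\omega(g)|^2=|{\bf C}_{M_{i+1}}(g)|$. Also $\omega$ is contained in the restriction of a total Weil character $\widehat\omega$ of $E$. See \cite{Ge}.

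(F5) $1_P^E-1_E$ is irreducible in the linear case, and otherwise is the sum of two irreducible characters of distinct degrees. These characters are invariant under automorphisms. Their degrees are at most $(1/4+o(1))|M|$ for $\Sp_n(3)$ and $(1/9+o(1))|M|$ for $\SU_n(2)$.

\begin{claim}\label{fixed}
$s^{-10}-o(1)\le\dim V^Q/d\le39/40$.
\end{claim}

\begin{proof}
The upper bound follows from (F1). The class of long root elements gives $d\le s^{2n}+1$. The group $E$ has a natural subgroup $\SL_{2h}(s)$ with $h\ge n/5$. Its transvections are conjugate to an element $x\in Q$, which lies outside $R$ in the symplectic and unitary cases.

Consider the abelian unipotent subgroup of $\SL_{2h}(s)$ formed by the $h\times h$ corner matrices. Its characters correspond to $h\times h$ matrices, and those of rank $j$ lie in orbits of length at least $s^{jh-3}$. So those occurring in $V$ have $j\le10$. The mean of such a character over the matrices $yz^{\rm t}$, with $y,z\in\F_s^h$, is $s^{-j}$. Almost all pairs $(y,z)$ give transvections, so $r_\chi(x)\ge s^{-10}-o(1)$. By (F3) and (F4), the trace of $x$ on $[V,Q]$ is $o(d)$. The lower bound follows.
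\end{proof}

In particular $\chi_P$ is reducible. By (F5), we may choose the notation so that $\alpha_E$ is a multiple of a nonprincipal constituent $\rho$ of $1_P^E$. Thus $\alpha(1)=O(|M|)$.

Say that $t\in E$ has \emph{support} $k$ if its fixed space in $M$ has codimension $k$. For fixed $k\ge1$,
\begin{equation}\label{ralpha}
r_\alpha(t)=s^{-k}+o(1).
\end{equation}
Indeed, $t$ fixes $(s^{-k}+o(1))v$ points, which settles the linear case. In the other cases the two nontrivial eigenvalues of the collinearity graph have opposite signs and order of magnitude $\sqrt v$. Writing the projection onto $\rho$ in terms of the adjacency matrix gives $\rho(g)=c'\,1_P^E(g)+O(\sqrt v)$, where $c'$ is independent of $g$ and bounded away from $0$.

\begin{claim}\label{ratio}
If $\chi_E$ is not a Weil character and $t$ has fixed support $k\ge1$, then $|r_\chi(t)|\le\frac{19}{20}s^{-k/2}+o(1)$.
\end{claim}

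\begin{proof}
Fix $j$. For large $n$ we may assume that $t\in E_j$. Put $V_0=V$ and $V_{i+1}=V_i^{Q_i}$, so that $V=V_j\oplus\bigoplus_{i<j}[V_i,Q_i]$.

The group $E$ has boundedly many orbits on tuples of vectors and covectors of bounded length. Hence $1_{E_i}^E$ and $\widehat\omega\cdot1_{E_i}^E$ have bounded norm for $i\le j$. It follows that the principal character and the total Weil characters of $E_i$ occur in $V$ with bounded multiplicity. By (F1), $\dim V_j\le(39/40)^jd+O(1)$.

Consider the part of $[V_i,Q_i]$ on which $Q_i$ acts by linear characters. By (F3), $t$ fixes a proportion at most $s^{-k}+o(1)$ of the weight spaces in each orbit. This bounds its normalized trace, and $s^{-k}<\frac{19}{20}s^{-k/2}$.

The rest of $[V_i,Q_i]$ is a sum of $E_{i+1}$-modules affording $\omega\gamma$ with $\gamma$ irreducible. The terms with $\gamma=1$ have total dimension $O(|M|^{1/2})$, which is $o(d)$ by (F2). On the others the normalized trace has absolute value at most $\frac{19}{20}s^{-k/2}$, by (F1) and (F4). Since $j$ was arbitrary, the claim follows.
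\end{proof}

\begin{claim}\label{free}
If $\chi_E$ is not a Weil character, then $a=b=1$ for large $n$.
\end{claim}

\begin{proof}
Suppose that $ab>1$ along a subsequence. By Lemma \ref{sums}(b), there are constants $\kappa_n$ such that
\[
1-|r_\chi(t)|^2=\kappa_n(1-r_\alpha(t))
\]
for all involutions of $G/Z$. For every positive multiple $k$ of $4$, there are involutions of support $k$ once $n$ is large. Taking $k=4$ in \eqref{ralpha} and Claim \ref{ratio} gives $\liminf\kappa_n>1$. But \eqref{ralpha} also gives $\limsup\kappa_n\le(1-s^{-k})^{-1}$ for every such $k$. This is a contradiction.
\end{proof}

Once $a=b=1$, we are in the setting of \cite{GT} and \cite{MMT}. We finish with a direct argument.

\begin{claim}\label{isweil}
For large $n$, $\chi_E$ is a Weil character.
\end{claim}

\begin{proof}
Suppose not. Then $a=b=1$ and, by (F2), $\beta(1)=(1-o(1))d^2$. The constituents of $\beta_E$ are too large to occur in $1_{QE_1}^E$. So every traceless element of $\End(V)^{QE_1}$ lies in the $\alpha$-component.

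The subgroup of $G$ that acts on the points has index at most $2$, and its point stabilizer preserves $V^Q$. So $\alpha$ lies over a nonprincipal constituent of its permutation character. That constituent is $G$-invariant and extends $\rho$. Hence $\alpha_E=\rho$ and $[\chi_P,\chi_P]=2$.

Apply Lemma \ref{sums}(c) to the traceless part $X$ of the projection onto $V^Q$. As $X$ has operator norm at most $1$, we get $\tr(XX^*)\le2\alpha(1)$. By Claim \ref{fixed}, this gives $d=O(|M|)$.

If $E$ is linear, then by (F2) $\chi_E$ is $1_P^E-1_E$ or is induced from a linear character of $P$. In both cases $V^Q$ has at least two $P$-constituents. So $[\chi_P,\chi_P]\ge3$, a contradiction.

Next, $\chi_E$ is not real. Otherwise $G$ preserves a bilinear form up to scalars, and the splitting into symmetric and alternating tensors gives $\alpha(1)\ge d(d-1)/2-1$. All characters of the full orthogonal groups, and of the symplectic groups with $q$ even, are real \cite{Go,Wo}. This excludes the latter groups.

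If $E$ is a spin group, a nontrivial weight space of $Q$ has bounded dimension. So a conjugate of $E_2$ acts trivially on it, and $\chi_E$ occurs in the permutation character on $M^4$. For large $n$, $E$ and the full orthogonal group have the same orbits on $M^8$. Thus $\chi_E$ comes from a character of the full orthogonal group, and is real. This is again a contradiction.

In the remaining cases $P=P^*$. A character $\lambda\ne1$ as in \eqref{lambda} is trivial on $QE_1$ and does not lie under $\rho$. So there is none, and $E$ is $\Sp_n(3)$ or $\SU_n(2)$. Let $g\in R$ be a transvection and put $y=|r_\chi(g)|^2$. The operator $X=g-r_\chi(g)$ is traceless and commutes with $QE_1$. Also $\Phi(X)=\Phi(g)-y$ and $\tr(XX^*)=d(1-y)$. Lemma \ref{sums}(c) gives
\[
\frac d{\rho(1)}=\frac{|r_\alpha(g)-r_\beta(g)|}{1-y}.
\]
Here $r_\alpha(g)=1/s+o(1)$ and $r_\beta(g)=y+o(1)$, and $y<1/s$ by Claim \ref{ratio}. So $d/\rho(1)\le1/s+o(1)\le1/3+o(1)$. But (F2) and (F5) give $d/\rho(1)\ge1/2-o(1)$.
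\end{proof}

\begin{claim}\label{weil}
If $\chi_E$ is a Weil character and $n$ is large, then $a=b=1$ and $E$ is $\Sp_n(5)$, $\Sp_n(7)$, $\SU_n(2)$ or $\SU_n(3)$.
\end{claim}

\begin{proof}
By \cite[Theorem 1.5]{GT}, $[\chi_E\overline\chi_E,\chi_E\overline\chi_E]$ is $2$ for $\Sp_n(3)$ and at most $3$ for $\SU_n(2)$. This excludes the first group and settles the second. So assume that $P/C\ne1$.

In the standard model of the Weil representation, $\chi_P$ has two constituents. One is trivial on $Q$ and irreducible on $E_1$. The other is induced from a character of $C$ that is irreducible and nonlinear on $Q$. So $1_P$ occurs twice in $(\chi\overline\chi)_P$, and each $\lambda\ne1$ in $\Irr(P/C)$ occurs once. Hence $a=1$ and $\alpha_E=\rho$. All $\lambda\ne1$ lie under $\beta$, and $b=1$.

By Mackey's formula, $\lambda^E$ and $(\lambda')^E$ have a common constituent only if $\lambda'=\lambda^{\pm1}$, and $\lambda^E=(\lambda^{-1})^E$ is irreducible if $\lambda^2\ne1$. So the nonprincipal $\lambda$ form one orbit under inversion and field automorphisms. In particular $|P:C|$ is prime.

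Let $q=p^f$. In the symplectic case, $(q-1)/2$ is prime and $(q-3)/2\le2f$, so $q\in\{5,7\}$. In the unitary case, $q-1$ is prime. If $q>3$, then $q$ is even and $\beta(1)=(q-2)v/2$, so $d^2\le qv/2$. But $d^2/v$ tends to $q(q-1)/(q+1)>q/2$. Hence $q=3$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma \ref{kernel} and Propositions \ref{equal}, \ref{unequal} and \ref{monomial} give everything except the last sentence of (v). If that sentence failed for infinitely many socles, we could extract a sequence of counterexamples of the kind just considered. This contradicts Claims \ref{isweil} and \ref{weil}.
\end{proof}

\subsection{Examples}

{\bf (i)} Let $H\le\Sp_{2m}(p)$ be irreducible with two orbits on nonzero vectors. Let $N$ be extraspecial of order $p^{1+2m}$ and exponent $p$, or $C_4\circ2^{1+2m}$ if $p=2$, acting faithfully in dimension $p^m$. Its unitary normalizer induces $\Sp_{2m}(p)$ on $N/{\bf Z}(N)$. A finite subgroup of the normalizer containing $N$ and inducing $H$ is an example.

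{\bf (ii)} Take the image of $\SL_2(5)\wr C_2$ on $\C^2\otimes\C^2$. The constituents have degrees $1$, $6$ and $9$.

{\bf (iii)} For any $2$-transitive group $H$, take $C_3\wr H$ in its natural monomial representation. The $\delta_{xy}$ with $x\ne y$ are distinct, so the off-diagonal matrices form an irreducible module.

{\bf (iv)} The cases $p=5,7$ are in \cite{AB2}, and the same construction works for $p=11$. The subgroup $H=\SL_2(5)$ of $\SL_2(11)$ is regular on the $120$ nonzero vectors. Let $G=N\rtimes H$, with $N$ extraspecial of order $11^3$ and exponent $11$. Let $\phi\in\Irr(G)$ extend a nonlinear character of $N$, and let $\gamma\in\Irr(H)$ have degree $2$. Then $\gamma\overline\gamma=1+\alpha$ and $\phi\overline\phi=1+\beta$, where $\beta$ is induced from $N$. So $\alpha\beta=3\beta$. The faithful character $\chi=\phi\gamma$ has degree $22$, and $\chi\overline\chi=1+\alpha+4\beta$.

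{\bf (v)} For large $n$, $[\chi\overline\chi,\chi\overline\chi]=3$ for the Weil characters of $\Sp_n(5)$ and $\Sp_n(7)$, the real Weil character of $\SU_n(2)$, and the nonreal Weil characters of $\SU_n(3)$; see \cite{GT,KT}.

\section{Theorem B}

\subsection{Proof of Theorem B}

For solvable $G$, only cases (i), (iii) and (iv) of Theorem A arise, the last with $p\in\{5,7\}$. This gives the multiplicities. It remains to consider a solvable irreducible group $H\le\Sp(U)$ with two orbits on nonzero vectors, where $|U|=d^2$ and $d=p^m$. Note that $|H|\ge(d^2-1)/2$.

By Foulser's classification \cite{Fo}, together with Huppert's classification of the transitive solvable groups (see \cite[\S2.1]{AB2}), one of the following holds: $d\in\{8,9,49\}$; or $d=p$; or $H\le\Gamma\mathrm L_1(d^2)$; or $H$ is imprimitive with two blocks; or $d=27$ and $H\le\GL_2(3)\times(C_{13}\rtimes C_3)\le\Gamma\mathrm L_2(27)$.

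If $d=p$, then $p\ne2$, since irreducible subgroups of $\SL_2(2)$ are transitive. For $p>3$, Dickson's list gives $|H|\le\max\{2(p+1),48\}$. So $d\in\{3,5,7\}$.

Let $H\le\Gamma\mathrm L_1(d^2)$ and put $C=H\cap\GL_1(d^2)$. If $C$ is irreducible, then $|C|$ divides $d+1$ \cite[II.9.23]{Hu}. Otherwise $|C|<d$, as $C$ is semiregular. So $|H|\le2m(d+1)$, which gives $d-1\le4m$. Thus $d\in\{3,4,5,8,9,16\}$. If $d=16$, then $|C|=17$ and both orbit lengths have the form $17\cdot2^i$. This is impossible, because $15$ is not a sum of two powers of $2$.

Let $H$ be imprimitive, with $U=U_1\oplus U_2$. The vectors $u_1+u_2$ with $0\ne u_i\in U_i$ form one orbit. So $\langle u_1,u_2\rangle$ is either never zero or always zero. In the first case $d=p$. In the second, $U_1$ is a symplectic space with a solvable transitive group of isometries. Then $d=|U_1|\in\{4,9,25,49,81\}$ by \cite[Theorem 2.2.1]{AB2}.

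Finally, if $d=27$, then $|H|\ge364$ forces $H$ to contain the scalars of order $13$ in $\F_{27}$. These preserve no nonzero $\F_3$-bilinear form, since $3^i\not\equiv-1\pmod{13}$ for all $i$. So $d$ lies in the stated list.

\subsection{Examples}

The degrees $10$ and $14$ come from case (iv). For the others we apply Example (i) of Subsection 3.4 to the following solvable groups $H$.

For $d=3,5,7$, take semiregular subgroups of $\SL_2(d)$ of orders $4$, $12$ and $24$ respectively. For $d=e^2$ with $e\in\{2,3,5,7,9\}$, take $H_1\wr C_2$, where $H_1$ is one of the transitive solvable symplectic groups on $e^2$ vectors found in \cite{AB2}. For $d=8$, take $\operatorname{GU}_3(2)\le\Sp_6(2)$, whose orbits are the $27$ nonzero isotropic and the $36$ nonisotropic vectors of $\F_4^3$. This completes the proof of Theorem B. \qed

\end{document}
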